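\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\gt}{g_4^{\mathrm{top}}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{The optimal bound for the genus defect of positive braid knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Seifert genus of a prime positive braid knot of positive braid index~$b$ exceeds its topological~$4$-genus by at least~$\lfloor b/4\rfloor$, and that this bound is attained for every~$b$. The previous bound, due to Liechti, was~$\lfloor b/16\rfloor$. As an application, we compare the difference of the two genera with the twist number and the hyperbolic volume.
\end{abstract}
\maketitle

\section{Introduction}

Most positive braid knots bound a locally flat surface in the~$4$-ball whose genus is smaller than that of any smooth one. Indeed, the smooth~$4$-genus of a positive braid knot agrees with its Seifert genus~$g$, by the work of Kronheimer and Mrowka~\cite{KM} and Rudolph~\cite{Ru}. The topological~$4$-genus~$\gt$, on the other hand, satisfies
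$$\frac{|\sigma(K)|}{2}\le \gt(K)\le g(K),$$
where the bound by the signature~$\sigma$ is that of Kauffman and Taylor~\cite{KT}, and the second inequality is usually strict. By results of Liechti~\cite{L1} and Baader~\cite{Ba}, the only prime positive braid knots with~$\gt=g$ are the torus knots~$T(2,n)$,~$T(3,4)$ and~$T(3,5)$.

In this article, we determine the smallest value that the \emph{genus defect}~$g-\gt$ takes on prime positive braid knots of any given positive braid index (Theorems~\ref{main} and~\ref{sharp}). We then show that the genus defect is comparable to the twist number (Theorem~\ref{twist}).

\subsection{The genus defect}
The \emph{topological~$4$-genus} of a knot is the least genus of a compact connected oriented locally flat surface in the~$4$-ball bounded by the knot. The \emph{positive braid index} of a positive braid knot is the least number of strands of a positive braid that closes to it.

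Liechti proved that a prime positive braid knot of positive braid index~$b$ has genus defect at least~$\lfloor b/16\rfloor$, see~\cite[Theorem~1]{L2}. Finer estimates exist for special families, such as torus knots~\cite{BFLL,BBL} and closures of~$3$-braids~\cite{BLMT}, but to our knowledge the general bound has not been improved. Our main result is its optimal form.

\begin{thm}
\label{main}
Every prime positive braid knot~$K$ of positive braid index~$b$ satisfies
$$g(K)-\gt(K)\ge\left\lfloor\frac b4\right\rfloor.$$
\end{thm}

\begin{thm}
\label{sharp}
For every~$b\ge2$, there is a prime positive braid knot~$K_b$ whose braid index and positive braid index are both equal to~$b$, and such that
$$g(K_b)-\gt(K_b)=g(K_b)-\frac{|\sigma(K_b)|}{2}=\left\lfloor\frac b4\right\rfloor.$$
\end{thm}

Like Liechti, we divide the strands into groups and ultimately rely on Freedman's disc theorem~\cite{Free}. In~\cite{L2}, each group of sixteen strands is shown to carry a subsurface with positive genus defect. A group of four strands need not carry such a subsurface. We show that it does carry a homology class that is isotropic for the Seifert form. These classes are modelled on the null vectors of affine Dynkin diagrams, which already play a role in~\cite{Ba,BFLL,L1}. To lower the genus, we also need dual classes, and we construct these for all the groups at once. They exist modulo two because the determinant of a knot is odd, and the main point is to pass from the prime two to all other primes.

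\begin{remark}
Our proof bounds the algebraic genus of Feller and Lewark~\cite{FL}. Hence~$\lfloor b/4\rfloor$ is also the optimal bound if~$\gt$ is replaced with the algebraic genus, or with~$|\sigma|/2$. By Theorem~\ref{sharp}, it remains optimal if~$b$ denotes the ordinary braid index.

The prime factors of a positive braid knot are positive braid knots~\cite{Cro}. If their positive braid indices are~$b_1,\dots,b_n$, then the genus defect is at least~$\sum\lfloor b_i/4\rfloor$, since~$g$ is additive and~$\gt$ is subadditive. Equality holds for~$K_{b_1}\#\cdots\#K_{b_n}$, since the signature is additive. For links, see Remark~\ref{links}.
\end{remark}

\subsection{The twist number}
The \emph{twist number}~$\tau(\beta)$ of a positive braid word~$\beta$ is the least number of powers~$\sigma_i^n$ into which~$\beta$ can be divided, up to cyclic permutation and commutation of distant generators. For hyperbolic closures of positive braids in which all exponents are at least three, Baader showed that the twist number and the volume are comparable to the signature defect~\cite{Ba2}. The following statement needs no assumption on the exponents.

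\begin{thm}
\label{twist}
Let~$K$ be a prime positive braid knot of positive braid index~$b\ge3$ and genus defect~$\Delta$. Then every positive braid word~$\beta$ on~$b$ strands with closure~$K$ satisfies
$$\Delta\le\tau(\beta)\le 66\Delta+12.$$
If~$K$ is hyperbolic, its volume is at most~$110v_3(6\Delta+1)$, where~$v_3$ is the volume of a regular ideal tetrahedron.
\end{thm}

We have not optimised these constants, and Liechti's bound would give the same statement with larger ones.

\medskip
\noindent
\textbf{Organisation.}
Section~\ref{background} describes the Seifert form of a positive braid and gives a criterion for removing a strand. We construct the isotropic classes in Section~\ref{isotropic_section} and the dual classes in Section~\ref{dual_section}. Sections~\ref{growth_section},~\ref{example_section} and~\ref{twist_section} contain the proofs of Theorems~\ref{main},~\ref{sharp} and~\ref{twist}.

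\section{Positive braids and the Seifert form}
\label{background}

Let~$\beta$ be a positive word in the generators~$\sigma_1,\dots,\sigma_{b-1}$ of the braid group on~$b$ strands, in which every generator occurs. We call the letters of~$\beta$ \emph{crossings}. They are ordered linearly, and hence also cyclically. The~$i$th \emph{column}~$C_i$ is the set of occurrences of~$\sigma_i$. It is empty unless~$1\le i\le b-1$.

The canonical Seifert surface~$\Sigma(\beta)$ of the closure~$\widehat\beta$ consists of a disc for each strand and a band for each crossing. It is a fibre surface by a theorem of Stallings~\cite{St}, and so has minimal genus. Directing all bands from left to right, we identify~$H=H_1(\Sigma(\beta);\Z)$ with the group of integer combinations~$x=\sum x(c)\,c$ of crossings whose coefficients add up to zero in each column. A basis of~$H$ is given by the \emph{bricks}~$c-c'$, where~$c<c'$ are consecutive crossings of a column.

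\subsection{The Seifert form}
The Seifert matrix in the basis of bricks is well known, see for example~\cite{Col}. Up to an overall sign and transposition, neither of which matters to us, the Seifert form~$A$ is as follows. Let~$z=c-c'$ be a brick in column~$i$, and let~$z'=d-d'$ be another brick. Then~$A(z,z)=1$. If~$z'$ lies in column~$i$ and~$d'=c$, then~$A(z,z')=-1$. If~$z'$ lies in column~$i+1$, then~$A(z,z')=-1$ for~$c<d<c'<d'$, and~$A(z,z')=1$ for~$d<c<d'<c'$. All other entries are zero.

We use this description in a closed form. For~$x\in H$ and a crossing~$c$ in any column, put
$$h_i^x(c)=\sum_{c'\in C_i,\ c'\le c}x(c').$$
As we go around the cyclic word,~$h_i^x$ jumps by~$x(c)$ at each~$c\in C_i$ and does not change otherwise. Evaluating both sides on bricks shows that
\begin{equation}
\label{A}
A(x,y)=\sum_i\sum_{c\in C_i}y(c)\bigl(h^x_i(c)-h^x_{i-1}(c)\bigr).
\end{equation}
Changing the order of summation and using that the column sums vanish, we get
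$$A(y,x)=\sum_i\sum_{c\in C_i}y(c)\bigl(x(c)-h^x_i(c)+h^x_{i+1}(c)\bigr).$$
So the symmetrised form~$S(x,y)=A(x,y)+A(y,x)$ is given by
\begin{equation}
\label{S}
S(x,y)=\sum_c y(c)s_x(c),\qquad s_x(c)=x(c)+h^x_{i+1}(c)-h^x_{i-1}(c)\ \text{ for }c\in C_i.
\end{equation}
In particular,~$S(x,\cdot)$ vanishes modulo a prime~$p$ exactly if~$s_x$ is constant modulo~$p$ on each column.

We call~$x$ \emph{isotropic} if~$A(x,x)=0$, and we call~$x$ and~$y$ \emph{orthogonal} if~$A(x,y)=A(y,x)=0$. If~$x$ is supported in column~$i$ and~$y$ in column~$j$, then
\begin{equation}
\label{onesided}
A(x,y)=0\quad\text{unless } j\in\{i,i+1\}.
\end{equation}

A subgroup of~$H$ is \emph{Alexander-trivial} if a matrix~$M$ for the restriction of~$A$ to it satisfies~$\det(tM-M^\top)=\pm t^n$ for some~$n$. We use Freedman's theorem through the following result of Baader, Feller, Lewark and Liechti.

\begin{prop}[{\cite[Proposition~3]{BFLL}}]
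\label{freedman}
If~$\Sigma$ is a connected Seifert surface of a link~$L$, and~$H_1(\Sigma;\Z)$ has an Alexander-trivial subgroup of rank~$2k$, then~$\gt(L)\le g(\Sigma)-k$.
\end{prop}

\subsection{The positive braid index}
We say that~$\beta$ is \emph{minimal} if~$b$ is the positive braid index of~$\widehat\beta$. Minimality and the primality of~$\widehat\beta$ are unaffected by braid relations, by cyclic permutation, by reading the word backwards, and by the substitution~$\sigma_i\mapsto\sigma_{b-i}$, which exchanges left and right.

The case~$j=i+1$ of the next lemma is essentially~\cite[Lemma~6]{L2}. We also need the case~$j=i+2$.

\begin{lem}
\label{reduction}
Let~$1\le i\le j\le b-1$, and let~$\beta=UV\sigma_i\sigma_{i+1}\cdots\sigma_j$, where~$U$ is a positive word in generators of index at most~$j-1$, and~$V$ is a positive word in generators of index at least~$i+1$. Then~$\beta$ is not minimal.
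\end{lem}

\begin{proof}
Put~$\delta=\sigma_i\cdots\sigma_{j-1}$ and~$\varepsilon=\sigma_{j+1}\cdots\sigma_{b-1}$. Let~$V'$ and~$\varepsilon'$ be obtained from~$V$ and~$\varepsilon$ by lowering all indices by one. The braid relations give
$$V(\delta\sigma_j\varepsilon)=(\delta\sigma_j\varepsilon)V'\qquad\text{and}\qquad \varepsilon(\sigma_j\varepsilon)=(\sigma_j\varepsilon)\varepsilon'.$$
By the first identity,~$\beta=U\delta\sigma_j\varepsilon V'\varepsilon^{-1}$. As~$\varepsilon$ commutes with~$U\delta$, this is conjugate to~$U\delta\,\varepsilon^{-1}\sigma_j\varepsilon\,V'$. By the second identity and~$\sigma_j\varepsilon=\varepsilon'\sigma_{b-1}$, the latter equals
$$U\delta\,\varepsilon'\sigma_{b-1}(\varepsilon')^{-1}\,V'.$$
Here~$\sigma_{b-1}$ occurs only once. A Markov destabilisation yields the positive braid~$U\delta V'$ on~$b-1$ strands.
\end{proof}

The crossings of column~$m$ cut the cyclic word~$\beta$ into segments, which we call the \emph{faces} of column~$m$. They are cyclically ordered. Two distinct faces are \emph{adjacent} if they are consecutive in this order. For a face~$F$, let~$l(F)$ and~$r(F)$ be the numbers of letters~$\sigma_{m-1}$ and~$\sigma_{m+1}$ in~$F$, respectively.

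\begin{lem}
\label{faces}
Let~$\beta$ be minimal with prime closure, and let~$2\le m\le b-2$. The faces of column~$m$ have the following properties, as well as those obtained by exchanging~$l$ and~$r$.
\begin{enumerate}
\item[(i)] At least two faces have~$l>0$.
\item[(ii)] If exactly two faces have~$l>0$ and they are adjacent, then both have~$l\ge2$.
\item[(iii)] If there are exactly three faces, then there are no faces~$F\ne F'$ with~$l(F)=r(F')=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that if every~$\sigma_{m-1}$ in a word precedes every~$\sigma_m$, then commutations turn the word into~$UV$, where all indices in~$U$ are at most~$m-1$ and all indices in~$V$ are at least~$m$.

(i) Otherwise, a cyclic permutation of~$\beta$ can be written as~$UV$ in this way. Then~$\widehat\beta$ is a connected sum of closures of positive braids on~$m$ and~$b-m+1$ strands. Being prime, it equals one of the summands, which contradicts minimality.

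(ii) Let~$F$ and~$F'$ be the two faces, and suppose~$l(F)=1$. Reading backwards if necessary, we may assume that~$F$ ends at the crossing~$c\in C_m$ at which~$F'$ begins. The letters between the~$\sigma_{m-1}$ of~$F$ and~$c$ have index at most~$m-2$ or at least~$m+1$. We commute the former forwards past~$c$ and the latter backwards past~$\sigma_{m-1}$. Up to cyclic permutation, we obtain~$\beta=T\sigma_{m-1}\sigma_m$, where every~$\sigma_{m-1}$ in~$T$ precedes every~$\sigma_m$ in~$T$. Thus~$T=UV$ as above, and Lemma~\ref{reduction} applies with~$(i,j)=(m-1,m)$.

(iii) Suppose such faces exist. They are adjacent, and we may again assume that~$F$ ends at the crossing~$c$ at which~$F'$ begins. Consider the letters other than~$c$ between the~$\sigma_{m-1}$ of~$F$ and the~$\sigma_{m+1}$ of~$F'$. Those of index less than~$m$ can be commuted forwards past this~$\sigma_{m+1}$, and those of index greater than~$m$ backwards past this~$\sigma_{m-1}$. Up to cyclic permutation, we obtain
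$$\beta=T_1\sigma_mT_2\sigma_mT_3\,\sigma_{m-1}\sigma_m\sigma_{m+1},$$
where no~$T_\nu$ contains~$\sigma_m$, the word~$T_1$ contains no~$\sigma_{m+1}$, and~$T_3$ contains no~$\sigma_{m-1}$. Write~$T_\nu=T_\nu^-T_\nu^+$, separating the indices less than~$m$ from those greater than~$m$. Both~$T_1^+$ and~$T_3^-$ commute with~$\sigma_m$, so
$$T_1\sigma_mT_2\sigma_mT_3=(T_1^-\sigma_mT_2^-T_3^-)(T_1^+T_2^+\sigma_mT_3^+).$$
Now Lemma~\ref{reduction} applies with~$(i,j)=(m-1,m+1)$.
\end{proof}

\section{Finding isotropic classes}
\label{isotropic_section}

In this section, we fix~$m$ with~$2\le m\le b-2$ and construct an isotropic class in the columns~$m-1$,~$m$ and~$m+1$. All faces are faces of column~$m$. We say that~$\beta$ is \emph{reduced at~$m$} if no face has~$l+r=1$.

An \emph{arc} is a nonempty set of cyclically consecutive faces. We extend~$l$ and~$r$ additively to arcs. Given disjoint arcs~$P$ and~$N$, let~$e\in\{0,1,2\}$ be the number of crossings in~$C_m$ that have a face of~$P$ on one side and a face of~$N$ on the other. A \emph{frame} consists of two disjoint arcs~$P$,~$N$ and two numbers~$\lambda,\rho\in\{0,1,2\}$ such that
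$$l(P),\,l(N)\ge\lambda,\qquad r(P),\,r(N)\ge\rho,\qquad \lambda+\rho=2+e.$$

\begin{lem}
\label{frame}
If~$\beta$ is minimal, has prime closure and is reduced at~$m$, then there is a frame.
\end{lem}

\begin{proof}
We call the left side \emph{heavy} if at least two faces have~$l\ge2$, and the right side \emph{heavy} if at least two faces have~$r\ge2$. Let~$n$ be the number of faces.

\emph{Case 1: both sides are heavy.}
Two faces with~$l\ge2$ divide the cyclically ordered set~$C_m$ into two nonempty parts, and so do two faces with~$r\ge2$. For any two partitions of a set into two nonempty parts, some pair of elements is separated by both. Cutting at such a pair of crossings gives complementary arcs~$P$ and~$N$, each containing a face with~$l\ge2$ and a face with~$r\ge2$. This is a frame with~$e=2$ and~$\lambda=\rho=2$.

\emph{Case 2: exactly one side is heavy.}
By symmetry, we may assume it is the left side. Let~$F$ and~$F'$ be two faces with~$l\ge2$. If they are not adjacent, we take~$P=\{F\}$ and~$N=\{F'\}$, with~$e=0$ and~$(\lambda,\rho)=(2,0)$.

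If they are adjacent, we list the faces cyclically as~$F_1,\dots,F_n$ so that~$\{F_1,F_n\}=\{F,F'\}$. Let~$F_u$ be the first and~$F_v$ the last face with~$r>0$. As the right side is not heavy, Lemma~\ref{faces}(i) and~(ii) give~$v\ge u+2$. We take~$P=\{F_1,\dots,F_u\}$ and~$N=\{F_v,\dots,F_n\}$, with~$e=1$ and~$(\lambda,\rho)=(2,1)$.

\emph{Case 3: neither side is heavy.}
By Lemma~\ref{faces}(i) and~(ii), there are three faces with~$l>0$ or two nonadjacent ones, and likewise for~$r$. So~$n\ge3$. If~$n=3$, then all faces have~$l,r>0$. At least two of them have~$l=1$ and at least two have~$r=1$, contradicting Lemma~\ref{faces}(iii). Hence~$n\ge4$, and any three faces include two nonadjacent ones. It follows that there are two nonadjacent faces with~$l>0$, and two nonadjacent faces with~$r>0$.

Call a face \emph{mixed} if~$l>0$ and~$r>0$. Two nonadjacent mixed faces form a frame with~$e=0$ and~$\lambda=\rho=1$. We may thus assume that the mixed faces are pairwise adjacent, so there are at most two of them.

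Since~$\beta$ is reduced at~$m$, a face with~$l>0$ that is not mixed has~$l\ge2$, and there is at most one such face. So, of two nonadjacent faces with~$l>0$, one is mixed and the other is a face~$L$ with~$l(L)\ge2$ and~$r(L)=0$. In the same way, there is a face~$R$ with~$r(R)\ge2$ and~$l(R)=0$ that is nonadjacent to some mixed face.

If there are two mixed faces, let~$P$ consist of these and let~$N$ be the complementary arc. As~$N$ contains~$L$ and~$R$, this is a frame with~$e=2$ and~$\lambda=\rho=2$. If there is only one mixed face~$F$, let~$P=\{F\}$ and let~$N$ consist of all faces except~$F$ and its two neighbours. Again~$N$ contains~$L$ and~$R$, and we obtain a frame with~$e=0$ and~$\lambda=\rho=1$.
\end{proof}

\begin{lem}
\label{class}
If there is a frame, then there is an isotropic class~$x\in H$, supported in the columns~$m-1$,~$m$,~$m+1$ and nonzero modulo two, with the following properties.
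\begin{enumerate}
\item[(i)] Some~$w\in H$ supported in the same three columns satisfies~$A(x,w)=1$ and~$A(w,x)=-1$.
\item[(ii)] On each of these three columns,~$s_x$ is constant or takes two values that differ by~$1$ or~$2$.
\item[(iii)] On each of the columns~$m-2$ and~$m+2$, the values of~$s_x$ lie among three consecutive integers. Outside the columns~$m-2,\dots,m+2$, the function~$s_x$ is zero.
\item[(iv)] Suppose~$s_x$ takes three different values on~$d_0,d_1,d_2\in C_{m-2}$, the middle one on~$d_0$. Then some~$y\in H$ supported in column~$m-1$ is orthogonal to~$x$ and satisfies~$A(2d_0-d_1-d_2,y)=\pm1$.
\end{enumerate}
\end{lem}

\begin{proof}
In each of the arcs~$P$ and~$N$, we mark~$\lambda$ crossings of column~$m-1$ and~$\rho$ crossings of column~$m+1$. Let~$f$ be the function on faces that is~$1$ on~$P$, is~$-1$ on~$N$, and is~$0$ elsewhere. For~$c\notin C_m$, let~$f(c)$ be its value on the face containing~$c$. We define
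$$x(c)=\begin{cases}
-f(c)&\text{if $c\in C_{m-1}$ is marked,}\\
f(\text{face after }c)-f(\text{face before }c)&\text{if $c\in C_m$,}\\
f(c)&\text{if $c\in C_{m+1}$ is marked,}\\
0&\text{otherwise.}
\end{cases}$$
The column sums vanish, so~$x\in H$. There are marked crossings, and their coefficients are odd. Note that~$h^x_m-f$ is constant on the crossings outside~$C_m$.

We compute~$s_x$ from~\eqref{S}, up to an additive constant on each column. On column~$m-1$ it is~$x+f$, and on column~$m+1$ it is~$x-f$. Both functions vanish on the marked crossings and have values in~$\{-1,0,1\}$.

On column~$m$ it is~$x+G$, where~$G=h^x_{m+1}-h^x_{m-1}$. The function~$G$ jumps by~$f(c)$ at every marked crossing~$c$. After adding a constant, it therefore rises from~$0$ to~$\lambda+\rho=2+e$ along~$P$, falls back to~$0$ along~$N$, and does not change elsewhere. Write~$e=e_1+e_2$, where~$e_1=1$ if~$N$ immediately follows~$P$, where~$e_2=1$ if~$P$ immediately follows~$N$, and where~$e_\nu=0$ otherwise. The support of~$x$ in column~$m$ consists of the crossings at which~$P$ or~$N$ begins or ends. Where~$P$ ends or~$N$ begins, we have
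$$x+G=(-1-e_1)+(2+e)=1+e_2.$$
Where~$N$ ends or~$P$ begins, we have~$x+G=(1+e_2)+0$. At all other crossings of the column,~$x+G=G$ lies between~$0$ and~$2+e$, and so differs from~$1+e_2$ by at most~$2$.

This proves~(ii). It also shows that within each column,~$s_x$ is constant on the support of~$x$. Hence~$2A(x,x)=S(x,x)=0$.

For~(i), let~$c'$ be a marked crossing and let~$c$ be the cyclically next marked crossing of the same column. Then~$S(x,c-c')=0$. By~\eqref{A}, the number~$A(x,c-c')$ equals~$x(c)$ if the column is~$m-1$, and it equals~$x(c)-f(c)+f(c')=x(c')$ if the column is~$m+1$. So we can take~$w=\pm(c-c')$.

We have~$s_x=h^x_{m-1}$ on column~$m-2$ and~$s_x=-h^x_{m+1}$ on column~$m+2$. These functions range over at most~$\lambda+1$ and~$\rho+1$ consecutive integers, respectively. Together with~\eqref{S}, this gives~(iii).

In the situation of~(iv), we must have~$\lambda=2$. We list the marked crossings of column~$m-1$ cyclically as~$c_1,c_2,c_3,c_4$, with coefficients~$1,1,-1,-1$, and put~$y=c_3-c_1$. Then~$S(x,y)=0$ and~$A(x,y)=h^x_{m-1}(c_3)-h^x_{m-1}(c_1)=0$, so~$y$ is orthogonal to~$x$. The function~$h^x_{m-1}$ is largest between~$c_2$ and~$c_3$ and smallest between~$c_4$ and~$c_1$. Thus exactly one of~$d_1$ and~$d_2$ lies in the cyclic interval from~$c_1$ to~$c_3$. The coefficients of~$2d_0-d_1-d_2$ in this interval add up to~$1$ or~$-1$, depending on whether or not it contains~$d_0$. By~\eqref{A}, this sum equals~$-A(2d_0-d_1-d_2,y)$.
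\end{proof}

\section{Finding dual classes}
\label{dual_section}

Let~$K$ be a prime positive braid knot of positive braid index~$b\ge4$, and let~$k=\lfloor b/4\rfloor$. Among the positive words on~$b$ strands with closure~$K$, we choose~$\beta$ to have the least total number of crossings in the columns~$2,6,\dots,4k-2$.

Then~$\beta$ is reduced at each of these columns~$m$. Indeed, suppose a face has~$l+r=1$. All but one of its letters commute with~$\sigma_m$, so after commutations we can apply a relation~$\sigma_m\sigma_{m\pm1}\sigma_m=\sigma_{m\pm1}\sigma_m\sigma_{m\pm1}$. This lowers the number we minimised.

For~$1\le j\le k$, we call the columns~$4j-3$,~$4j-2$ and~$4j-1$ the~$j$th \emph{window}. Lemmas~\ref{frame} and~\ref{class} provide classes~$x_j$ and~$w_j$ supported in the~$j$th window. Classes in different windows are orthogonal by~\eqref{onesided}. We abbreviate~$s_{x_j}$ to~$s_j$. This function is zero outside the columns~$4j-4,\dots,4j$.

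We call an index~$j<k$ \emph{exceptional} if there are three crossings in column~$4j$ on which each of~$s_j$ and~$s_{j+1}$ takes three different values, and the two middle values are taken on different crossings. Let~$I\subset\{1,\dots,k\}$ be the set of indices that are not exceptional. An exceptional index can cause a linear relation modulo three among the forms~$S(x_j,\cdot)$, which is why we treat the two kinds of indices separately.

\begin{lem}
\label{surjective}
The map~$H\to\Z^I$,~$y\mapsto(S(x_j,y))_{j\in I}$, is surjective.
\end{lem}

\begin{proof}
Suppose it is not. We will find an interval of indices~$\{u',\dots,v'\}\subset I$ such that~$x_{u'}+\dots+x_{v'}$ lies in the radical of~$S$ modulo two. This class is nonzero modulo two, as its summands have disjoint supports. That is a contradiction: modulo two,~$S$ is the intersection form of~$\Sigma(\beta)$, which is nondegenerate because~$K$ is a knot.

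As the map is not surjective, there are a prime~$p$ and coefficients~$\alpha_j\in\Z/p\Z$ for~$j\in I$, not all zero, such that~$\sum\alpha_js_j$ is constant modulo~$p$ on each column. Let~$\{u,\dots,v\}\subset I$ be a maximal interval on which~$\alpha_j\ne0$. The corresponding terms are supported in the columns~$4u-4,\dots,4v$, and all other terms vanish there. We may thus discard the other terms. If~$p=2$, we are done, so let~$p$ be odd.

For~$u\le j\le v$, only~$s_j$ contributes to the columns of the~$j$th window. It is thus constant modulo~$p$ on each of them, and hence constant by Lemma~\ref{class}(ii). Three consecutive integers are distinct modulo~$p$, so Lemma~\ref{class}(iii) shows in the same way that~$s_u$ is constant on column~$4u-4$ and~$s_v$ is constant on column~$4v$. (A function on an empty column counts as constant.)

For~$u\le j<v$, the function~$\alpha_js_j+\alpha_{j+1}s_{j+1}$ is constant modulo~$p$ on column~$4j$. By Lemma~\ref{class}(iii), the integer-valued functions~$s_j$ and~$s_{j+1}$ therefore have the same level sets on this column. We claim:
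\begin{itemize}
\item[$(\ast)$] if neither~$s_j$ nor~$s_{j+1}$ is constant modulo two on column~$4j$, then their sum is.
\end{itemize}
This is clear if there are two level sets. If there are three, then both functions take their middle value on the same level set, since~$j$ is not exceptional. Modulo two and up to a constant, both are then the indicator function of this set. This proves~$(\ast)$.

Let~$v'\in\{u,\dots,v\}$ be the least index for which~$s_{v'}$ is constant modulo two on column~$4v'$. Let~$u'\in\{u,\dots,v'\}$ be the greatest index for which~$s_{u'}$ is constant modulo two on column~$4u'-4$. The hypothesis of~$(\ast)$ holds for all~$u'\le j<v'$. Hence~$s_{u'}+\dots+s_{v'}$ is constant modulo two on every column, as required.
\end{proof}

For an exceptional index, we change the isotropic class and give its dual class explicitly.

\begin{lem}
\label{exceptional}
If~$j$ is exceptional, then there are classes~$z_j$ in column~$4j$ and~$y_j$ in column~$4j+1$, both orthogonal to~$x_{j+1}$, such that~$x_j+z_j$ is isotropic,~$A(z_j,y_j)=1$ and~$A(y_j,z_j)=0$.
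\end{lem}

\begin{proof}
Let~$d_0,d_1,d_2$ be three crossings as in the definition, where~$s_{j+1}$ takes its middle value on~$d_0$, and put~$z=2d_0-d_1-d_2$. On these crossings, the values of~$s_j$ are three consecutive integers, and so are those of~$s_{j+1}$. Thus~$S(x_{j+1},z)=0$. As~$A(x_{j+1},z)=0$ by~\eqref{onesided}, the class~$z$ is orthogonal to~$x_{j+1}$.

Since~$s_j(d_0)$ is the largest or the smallest of three consecutive integers, we have~$S(x_j,z)=\pm3$. Moreover,~$2A(z,z)=S(z,z)=\sum z(c)^2=6$. We choose~$z_j=\pm z$ so that~$S(x_j,z_j)=-3$. Then
$$A(x_j+z_j,x_j+z_j)=0-3+3=0.$$
Lemma~\ref{class}(iv), applied to~$x_{j+1}$, provides~$y_j$ up to sign. Finally,~$A(y_j,z_j)=0$ by~\eqref{onesided}.
\end{proof}

\section{Growth of the genus defect}
\label{growth_section}

We keep the notation of Section~\ref{dual_section} and assemble the classes found there.

\begin{prop}
\label{key}
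The group~$H$ has an Alexander-trivial subgroup of rank~$2k$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
There is nothing to prove for~$b<4$. For~$b\ge4$, Propositions~\ref{key} and~\ref{freedman} give~$\gt(K)\le g(\Sigma(\beta))-k=g(K)-\lfloor b/4\rfloor$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Put~$x_j'=x_j$ for~$j\in I$, and~$x'_j=x_j+z_j$ for exceptional~$j$. These classes are isotropic. They are also pairwise orthogonal: the class~$z_j$ is orthogonal to~$x_{j+1}$ by Lemma~\ref{exceptional}, and by~\eqref{onesided} it is orthogonal to~$z_i$ for~$i\ne j$ and to~$x_i$ for~$i\ne j,j+1$.

We claim that there are classes~$y_1,\dots,y_k\in H$ such that
\begin{equation}
\label{dual}
A(x'_i,y_j)=\delta_{ij}\quad\text{and}\quad A(y_j,x'_i)=0\qquad\text{whenever $i\in I$ or $j\notin I$.}
\end{equation}
For~$j\notin I$, we take the class~$y_j$ of Lemma~\ref{exceptional}. It lies in column~$4j+1$, so among the classes~$x_i$ and~$z_i$ it can pair nontrivially only with~$z_j$ and~$x_{j+1}$. Lemma~\ref{exceptional} thus gives~\eqref{dual} for all~$i$.

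For~$j\in I$, Lemma~\ref{surjective} provides a class~$\tilde y_j$ with~$S(x_i,\tilde y_j)=\delta_{ij}$ for all~$i\in I$. We put
$$y_j=\tilde y_j+\sum_{i\in I}A(\tilde y_j,x_i)\,w_i.$$
Recall that~$A(x_i,w_i)=1=-A(w_i,x_i)$, and that different windows are orthogonal. For~$i\in I$, we get~$A(y_j,x_i)=0$ and~$A(x_i,y_j)=S(x_i,\tilde y_j)=\delta_{ij}$. This proves the claim.

Order the indices so that the exceptional ones come first, and define~$k\times k$ matrices by~$B_{ij}=A(x_i',y_j)$ and~$D_{ij}=A(y_j,x_i')$. By~\eqref{dual}, both are upper triangular, with ones on the diagonal of~$B$ and zeros on the diagonal of~$D$. The matrix of~$A$ on the~$2k$ classes~$x'_i$ and~$y_j$ is
$$M=\begin{pmatrix}0&B\\ D^\top&\ast\end{pmatrix},$$
and so
$$\det(tM-M^\top)=\pm\det(tB-D)\det(tD-B)=\pm t^k.$$
In particular, the~$2k$ classes are linearly independent. They generate an Alexander-trivial subgroup.
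\end{proof}

\begin{remark}
\label{links}
Theorem~\ref{main} fails for links, by~\cite[Remark~15]{L2}. However, our proof shows that a nonsplit prime positive braid link with~$\mu$ components and positive braid index~$b$ satisfies
$$g-\gt\ge\lfloor b/4\rfloor-\mu+1.$$
Indeed, we used that~$K$ is a knot only in Lemma~\ref{surjective}. For a link, the radical of~$S$ modulo two has dimension~$\mu-1$. Call an interval in~$I$ \emph{null} if the sum of its classes~$x_j$ lies in this radical. As long as~$I$ contains a null interval, pick one whose right endpoint is least, and delete this endpoint from~$I$. The intervals we pick are disjoint, so there are at most~$\mu-1$ of them. The proofs of Lemma~\ref{surjective} and Proposition~\ref{key} then go through with the deleted indices omitted. We do not claim that this bound is optimal for~$\mu>1$.
\end{remark}

\section{Knots of minimal genus defect}
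\label{example_section}

For~$b\ge2$, we let~$K_b$ be the closure of the positive braid
$$\beta_b=\bigl(\sigma_1^{p_1}\sigma_2^{p_2}\cdots\sigma_{b-1}^{p_{b-1}}\bigr)\bigl(\sigma_2^2\sigma_6^2\sigma_{10}^2\cdots\bigr)\bigl(\sigma_1^{q_1}\sigma_2^{q_2}\cdots\sigma_{b-1}^{q_{b-1}}\bigr).$$
All congruences in this section are modulo four. The middle factor runs over the indices~$i\le b-1$ with~$i\equiv2$, and the exponents are given in the following table. Its last column is explained in the proof below.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c}
\text{column }i&(p_i,q_i)&\text{weights}\\\hline
i=1&(1,2)&3/2\\
i\equiv1,\ i>1&(1,1)&2\\
i\equiv2&(1,2)&3/2,\ 2,\ 2\\
i\equiv3&(2,3)&5/6\\
i\equiv0,\ i<b-1&(3,3)&2/3\\
i\equiv0,\ i=b-1&(2,3)&5/6
\end{array}
$$

\begin{proof}[Proof of Theorem~\ref{sharp}]
Consider the linking pattern of~$\beta_b$, that is, the graph whose vertices are the bricks, two of them being joined if~$S$ pairs them nontrivially. The bricks of each column form a path, and there is exactly one edge between the columns~$i$ and~$i+1$. It starts at brick number~$p_i$ of column~$i$. It ends at brick number~$p_{i+1}$ of column~$i+1$, unless~$i+1\equiv2$, in which case it ends at the third of the four bricks. So the linking pattern is a tree.

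\emph{The closure is a prime knot.}
The tree has a perfect matching. In a column~$i\equiv0$ with~$i<b-1$, there are five bricks. We match the first two with each other, the last two with each other, and the middle one with the only brick of column~$i+1$. Each remaining column is a path with two or four vertices. A perfect matching of a tree is unique, so the intersection form~$A-A^\top$ has Pfaffian~$\pm1$, and~$K_b$ is a knot. By Cromwell's theorem~\cite{Cro}, a positive braid with connected linking pattern has prime closure, compare~\cite[Section~2]{L2}.

\emph{The braid index is~$b$.}
Gonz\'alez-Meneses and Manch\'on~\cite[Corollary~5]{GM} proved that the Morton--Franks--Williams lower bound for the braid index of a closed positive braid equals the number of strands exactly if the word arises from the empty word by inserting squares~$\sigma_i^2$, doubling letters and applying positive braid relations. It thus suffices to reduce~$\beta_b$ to the empty word by commutations and by deleting powers~$\sigma_i^n$ with~$n\ge2$.

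We first delete all powers of~$\sigma_i$ with~$i\equiv3$ or~$i\equiv0$. For~$i\equiv2$, we can then gather the letters~$\sigma_i$ into a cube and a square, and delete these. What remains are powers~$\sigma_i^{p_i+q_i}$ with~$i\equiv1$, which we delete as well. Hence the braid index of~$K_b$ is~$b$, and so is its positive braid index.

\emph{The signature.}
Since the linking pattern is a tree, we may change the signs of the bricks so that the matrix of~$S$ has entry~$2$ for every vertex and~$-1$ for every edge. Let the \emph{spine} be the path that runs through the columns from left to right, using the third, second and first brick of each column~$i\equiv2$, and brick number~$p_i$ of every other column~$i$. The rest of the tree consists of arms with one or two vertices attached to the spine.

The form~$S$ is positive definite on the arms. Splitting them off over~$\mathbb{Q}$ lowers the diagonal entry of a spine vertex by~$1/2$ for each adjacent arm with one vertex, and by~$2/3$ for each adjacent arm with two vertices. We are left with a tridiagonal matrix whose entries next to the diagonal are~$-1$, and whose diagonal entries~$d_1,d_2,\dots$ are the weights in the table, listed column by column. It is congruent to the diagonal matrix of pivots~$\pi_1=d_1$,~$\pi_{n+1}=d_{n+1}-1/\pi_n$, provided that none of these is zero.

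Suppose the pivot of a column~$i\equiv1$ lies in~$[\frac32,2]$, as it does for~$i=1$. The next weights are~$\frac32,2,2,\frac56,\frac23,2$, and the corresponding pivots lie in
$$\Bigl[\frac56,1\Bigr],\quad\Bigl[\frac45,1\Bigr],\quad\Bigl[\frac34,1\Bigr],\quad\Bigl[-\frac12,-\frac16\Bigr],\quad\Bigl[\frac83,\frac{20}3\Bigr],\quad\Bigl[\frac{13}8,\frac{37}{20}\Bigr].$$
The last interval belongs to column~$i+4$ and is contained in~$[\frac32,2]$, so the pattern repeats until the spine ends. If~$b-1\equiv0$, the last weight is~$\frac56$ instead of~$\frac23$, and the last pivot is still positive.

Thus there is one negative pivot for each column~$i\equiv3$, and all other pivots are positive. There are~$\lfloor b/4\rfloor$ such columns, so~$S$ has signature~$2g(K_b)-2\lfloor b/4\rfloor$. With Theorem~\ref{main} and the bound of Kauffman and Taylor, we obtain
$$\left\lfloor\frac b4\right\rfloor\le g(K_b)-\gt(K_b)\le g(K_b)-\frac{|\sigma(K_b)|}2\le\left\lfloor\frac b4\right\rfloor,$$
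which finishes the proof.
\end{proof}

\section{The twist number and the genus defect}
\label{twist_section}

The following counting argument is adapted from~\cite{Ba2}. Theorem~\ref{main} takes the place of the assumption on the exponents made there.

\begin{proof}[Proof of Theorem~\ref{twist}]
The faces of a column that contain a crossing of a neighbouring column cut it into \emph{twist regions}. The total number of twist regions is~$\tau=\tau(\beta)$.

The classes whose coefficients add up to zero on each twist region form a subgroup of~$H$ of corank~$\tau-b+1$. The functions~$h^x_{i\pm1}$ are constant on each twist region of column~$i$, so~\eqref{S} gives~$S(x,x)=\sum x(c)^2$ on this subgroup. Hence~$S$ has at most~$\tau$ negative eigenvalues, and~$\Delta\le g-|\sigma|/2\le\tau$.

For~$1\le i\le b-2$, let~$a_i$ be the number of faces of column~$i$ that meet column~$i+1$. This is also the number of faces of column~$i+1$ that meet column~$i$, so~$\tau\le2\sum a_i$. Deleting letters from the cyclic word~$\beta$, we can obtain~$(\sigma_i\sigma_{i+1})^{3n+1}$, where~$n=\lfloor(a_i-1)/3\rfloor$. Thus the part of~$\Sigma(\beta)$ given by the columns~$i$ and~$i+1$ contains the fibre surface of the torus knot~$T(3,3n+1)$, which has genus~$3n$. Baader, Banfield and Lewark showed that~$\gt(T(3,3n+1))=2n+1$ for~$n\ge1$, see~\cite{BBL}. So this knot has genus defect at least~$n-1\ge(a_i-6)/3$, also for~$n=0$.

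If~$i$ runs through a residue class modulo three, these subsurfaces lie in disjoint balls. We can then replace all of them by disjoint locally flat surfaces of minimal genus in the~$4$-ball, as in~\cite[Lemma~6]{BFLL}. Adding the resulting estimates for the three residue classes gives~$3\Delta\ge\sum(a_i-6)/3$. By Theorem~\ref{main}, we have~$b\le4\Delta+3$, and therefore
$$\tau\le2\sum_{i=1}^{b-2}a_i\le18\Delta+12(b-2)\le66\Delta+12.$$
Finally, a hyperbolic knot that has a diagram with at most~$\tau$ twist regions has volume at most~$10v_3(\tau-1)$, by the bound of Lackenby, Agol and Thurston~\cite{La}.
\end{proof}

\end{document}
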